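\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathfrak X}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}

\title{A Short Construction of Spaces of Bourgain--Delbaen Type\\ with Few Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tarbard showed that a hereditarily indecomposable $\mathscr L_\infty$ space with dual $\ell_1$ can have Calkin algebra $\R[t]/(t^k)$, and so have few but not very few operators. He also found an $\mathscr L_\infty$ space with dual $\ell_1$ whose Calkin algebra is $\ell_1(\N_0)$. We give one short, self-contained proof of both theorems, which includes the theorem of Argyros and Haydon as the case $k=1$. An induction on affine bounds replaces the basic inequality, and a single dependent sequence argument gives both the form of the operators and hereditary indecomposability.
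\end{abstract}

\section{Introduction}

\subsection{Historical background}

A Banach space has \emph{few operators} if each operator on it is the sum of a scalar and a strictly singular operator. It has \emph{very few operators} if the second summand can always be taken compact. Gowers and Maurey \cite{GM93} found the first space with few operators. Argyros and Haydon \cite{AH} combined their methods with a construction of Bourgain and Delbaen \cite{BD} to obtain a hereditarily indecomposable $\mathscr L_\infty$ space with dual $\ell_1$ and very few operators. They asked whether, for spaces of this kind, few operators must mean very few.

Tarbard \cite{T12,T13} answered in the negative by building a nilpotent operator into their space. In his thesis \cite{T13} he went on to realise $\ell_1(\N_0)$ as a Calkin algebra. His proofs take the basic inequality and its consequences from \cite{AH}. They show by Hahn--Banach separation that an operator is locally close to polynomials in a shift, and then make the polynomial independent of the vector. For $\ell_1(\N_0)$ this last step uses Kakutani's fixed point theorem, following \cite{GM97}. The form of the operators, strict singularity and hereditary indecomposability each need their own dependent sequences.

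Many further Calkin algebras are now known; see for example Motakis \cite{Mot}. The closest recent work is that of Liu and Shen \cite{LS}, who realise a large class of inverse limits of finite-dimensional algebras. This class contains Tarbard's algebras, although their realisation theorem does not assert the geometric properties of his spaces. Their proof also passes through a basic inequality, a local approximation theorem obtained by separation, and a globalisation step.

\subsection{Overview of the paper}

We state the results in Section \ref{s:main} and prove them from first principles. There are three sources of economy.

\begin{enumerate}
\item Our coordinates take values in a space on which a shift already acts (Section \ref{s:con}). The operator $S$ is then bounded by definition, and the coding need not take any account of it.
\item One elementary induction, Lemma \ref{l:avg}, takes the place of the auxiliary Tsirelson space, the basic inequality and $\ell_1$-averages. It gives the upper estimates, and it also produces rapidly increasing sequences in every block subspace.
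\item The coding is used only once, in Theorem \ref{t:key}. The representation of operators and hereditary indecomposability follow by applying that theorem to the difference of two sequences. No separation theorem, rational approximation or fixed point theorem is needed.
\end{enumerate}

Much is inherited. The recursion, the evaluation analysis, the splitting of a vector by weights and the scheme of exact pairs and dependent sequences are adapted from \cite{AH}. The coding goes back to \cite{MR,GM93}, and rapidly increasing sequences to \cite{Sch,GM93}. Lemma \ref{l:avg} is the familiar depth count for mixed Tsirelson norms, carried out directly on the vectors. The use of a shift which is nilpotent at each rank is Tarbard's. Vector-valued Bourgain--Delbaen spaces appear in \cite{Z}. Liu and Shen \cite{LS} use coordinates with values in modules; they also read the coefficients of an operator from ``probe'' vectors, and cancel the evaluation of a rapidly increasing sequence against a probe. We use that device in Theorem \ref{t:ops}, and find that it makes their intermediate steps unnecessary here. Finally, Wang and Zhu \cite{WZ}, working in a reflexive space, likewise reduce their results to one statement about pairs of block sequences.

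\subsection{Notation and elementary definitions}

Scalars are real and subspaces are closed. We write $[T]$ for the class of $T\in\mathcal L(X)$ in the Calkin algebra $\mathcal L(X)/\mathcal K(X)$. A separable space is an $\mathscr L_\infty$ space if it is the closure of an increasing union of finite-dimensional subspaces which are uniformly isomorphic to spaces $\ell_\infty^n$. A space is \emph{hereditarily indecomposable} (HI) if there are no infinite-dimensional subspaces $Y,Z$ and $c>0$ such that
\begin{equation}\label{e:HI}
\|y+z\|\ge c\|y\|\qquad(y\in Y,\ z\in Z).
\end{equation}
In a space with a finite-dimensional decomposition (FDD), it suffices to exclude \eqref{e:HI} for block subspaces. This follows from the standard gliding hump argument (cf.\ \cite[Proposition 1.a.11]{LT}): given an infinite-dimensional subspace $Y$ and $\ve>0$, there is a block subspace whose unit vectors all lie within $\ve$ of $Y$.

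\section{The Main Theorem}\label{s:main}

The following are the main theorems of Chapters 3 and 4 of \cite{T13}. As there, duals are identified up to isomorphism.

\begin{thm}\label{t:A}
For each integer $k\ge2$ there are a separable $\mathscr L_\infty$ space $\X_k$ and an operator $S$ on it such that:
\begin{enumerate}
\item $\X_k$ is HI and its dual is $\ell_1$;
\item $S$ is not compact, $S^{k-1}\ne0$ and $S^k=0$;
\item $[I],[S],\dots,[S^{k-1}]$ are linearly independent;
\item $S$, and hence every positive power of $S$, is strictly singular;
\item each operator on $\X_k$ has a unique expression $\sum_{l<k}a_lS^l+K$ with $a_l\in\R$ and $K$ compact.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:B}
There are an $\mathscr L_\infty$ space $\X_\infty$ with a Schauder basis and an operator $S$ on it such that:
\begin{enumerate}
\item the dual of $\X_\infty$ is $\ell_1$;
\item $(S^l)_{l\ge0}$ and $([S^l])_{l\ge0}$ are both isometrically equivalent to the unit vector basis of $\ell_1(\N_0)$, so that $S$ is neither compact nor scalar;
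\item each operator on $\X_\infty$ has a unique expression $\sum_{l\ge0}a_lS^l+K$ with $\sum|a_l|<\infty$ and $K$ compact;
\item the Calkin algebra of $\X_\infty$ is isometrically isomorphic to the convolution algebra $\ell_1(\N_0)$.
\end{enumerate}
\end{thm}

We treat all cases together. For $1\le k\le\infty$, let $\ell_1^k$ be the space of summable sequences $a=(a_l)_{0\le l<k}$, and put $a(S)=\sum_la_lS^l$ when $S$ is a contraction.

\begin{thm}\label{t:C}
Let $1\le k\le\infty$. There are an $\mathscr L_\infty$ space $\X_k$, with a Schauder basis and with dual $\ell_1$, and a contraction $S$ on $\X_k$ such that:
\begin{enumerate}
\item[(i)] $\|a(S)\|=\|[a(S)]\|=\sum_l|a_l|$ for every $a\in\ell_1^k$;
\item[(ii)] for each $T\in\mathcal L(\X_k)$ there is $a\in\ell_1^k$ such that $T-a(S)$ is compact;
\item[(iii)] if $k<\infty$, then $S^k=0$, $\X_k$ is HI and $S$ is strictly singular.
\end{enumerate}
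\end{thm}

By (i) and (ii), the map $a\mapsto[a(S)]$ is a linear isometry of $\ell_1^k$ onto the Calkin algebra. For $k=\infty$ it takes convolutions to products. Theorems \ref{t:A} and \ref{t:B} follow at once, and $k=1$ gives the main theorem of \cite{AH}. We now fix $k$ and prove Theorem \ref{t:C}.

\section{The Basic Construction}\label{s:con}

We use the parameters
\[
m_1=4,\qquad n_j=m_j^{\,m_j+3},\qquad m_{j+1}=n_j^2 .
\]
Let $V$ be the space of finitely supported sequences $v=(v_l)_{0\le l<k}$, with norm $|v|=\max_l|v_l|$. Let $s$ be the backward shift $(v_0,v_1,\dots)\mapsto(v_1,v_2,\dots)$, with a final zero appended if $k<\infty$. The subspace $V_q=\{v:v_l=0\text{ for }l\ge q\}$ is finite-dimensional and invariant under $s$, and $s^qV_q=0$.

We shall define disjoint finite sets $\Delta_1,\Delta_2,\dots$, the elements of $\Delta_q$ having \emph{rank} $q$. Put $\Gamma_q=\bigcup_{p\le q}\Delta_p$ and $\Gamma=\bigcup_q\Delta_q$. Let $E$ be the space of finitely supported functions $x$ on $\Gamma$ with $x(\gamma)\in V_{\rank\gamma}$ for all $\gamma$. For an interval $I\subseteq\N$, let $P_Ix$ be the restriction of $x$ to the elements with rank in $I$, extended by zero. Write $P_q=P_{[1,q]}$ and $E_q=P_qE$. The \emph{range} $\ran x$ is the least interval $I$ with $P_Ix=x$. A \emph{block sequence} consists of non-zero vectors of $E$ with successive ranges.

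Each $\gamma\in\Delta_q$ will carry a \emph{weight}, an \emph{age}, a \emph{code} $\sigma(\gamma)$ and a linear \emph{evaluation} $e_\gamma\colon E\to V_q$. The value $e_\gamma(x)$ depends only on $P_qx$, so it makes sense before the later ranks are defined. Once $\Gamma_q$ is known, we have the finite sets of maps
\[
W_q=\{s^le_\eta P_I:\eta\in\Gamma_q,\ l\ge0,\ I\text{ an interval}\},\qquad
B_q=\{\tfrac12(f+g):f,g\in W_q\}.
\]

\begin{defn}
Starting from $\Gamma_0=\varnothing$, let $\Delta_q$ consist of the following elements.
\begin{enumerate}
\item The \emph{roots} $\gamma=(q,j)$, where $1\le j\le q$. Such a root has weight $j$ and age $0$, and $e_\gamma(x)=x(\gamma)$.
\item The triples $\gamma=(q,\xi,b)$, where $\xi\in\Gamma_{q-1}$ has some weight $j$ and age less than $n_j$, and $b\in B_{q-1}$. If $j$ is odd, we require that $b=e_\eta$ for some $\eta\in\Gamma_{q-1}$ of weight $\sigma(\xi)$. Such a triple has weight $j$, its age is one more than that of $\xi$, and
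\begin{equation}\label{e:rec}
e_\gamma(x)=x(\gamma)+e_\xi(x)+m_j^{-1}\,b(P_{(\rank\xi,\,q)}x).
\end{equation}
\end{enumerate}
The codes of the elements of $\Delta_q$ are chosen to be distinct even integers, greater than $q$ and than all earlier codes.
\end{defn}

Put $W=\bigcup_qW_q$ and $B=\bigcup_qB_q$, so that $W\subseteq B$. An element $\gamma$ of weight $j$ and age $n\le n_j$ determines a chain $\xi_0,\dots,\xi_n=\gamma$, with $\xi_0=(p_0,j)$ and $\xi_r=(p_r,\xi_{r-1},b_r)$. We call this chain its \emph{analysis}. Iterating \eqref{e:rec} gives
\begin{equation}\label{e:an}
e_\gamma(x)=\sum_{r=0}^nx(\xi_r)+m_j^{-1}\sum_{r=1}^nb_r(P_{(p_{r-1},p_r)}x).
\end{equation}
In particular,
\begin{equation}\label{e:low}
e_\gamma\Big(\sum_{r=1}^nx_r\Big)=m_j^{-1}\sum_{r=1}^nb_r(x_r)\qquad\text{if }\ran x_r\subseteq(p_{r-1},p_r)\text{ for each }r.
\end{equation}
When $j$ is even, every choice of $j\le p_0<\dots<p_{n_j}$ and $b_r\in B_{p_r-1}$ occurs in an analysis.

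For $x\in E$, define
\[
\|x\|_j=\sup\{|e_\gamma(P_Ix)|:\gamma\text{ of weight }j,\ I\text{ an interval}\},\qquad
\|x\|=\sup_j\|x\|_j=\sup_{f\in W}|f(x)_0| .
\]
Since $p_0\ge j$ in \eqref{e:an}, we have $\|x\|_j=0$ for $j>\max\ran x$. Define $S$ on $E$ by $(Sx)(\gamma)=s(x(\gamma))$. It commutes with each $P_I$, and induction on rank gives $e_\gamma S=se_\gamma$. Hence $S$ and the $P_I$ are contractions for each $\|\cdot\|_j$. Also $|b(x)|\le\|x\|$ for $b\in B$, and $S^k=0$ if $k<\infty$.

\begin{lem}\label{l:BD}
\begin{enumerate}
\item If $x$ is supported on $\Delta_q$, then $\|x\|=\max_\gamma|x(\gamma)|$. Thus $\|\cdot\|$ is a finite norm on $E$, and $|x(\gamma)|\le\|x\|$ for all $x$ and $\gamma$.
\item If $x\in E_q$ then, with $\max\varnothing=0$,
\begin{equation}\label{e:BD}
\|x\|_j\le2\max\{|e_\gamma(x)|:\gamma\in\Gamma_q\text{ of weight }j\}+2m_j^{-1}\|x\| .
\end{equation}
\end{enumerate}
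\end{lem}

\begin{proof}
(1) The three terms of \eqref{e:rec} involve disjoint sets of ranks, so at most one of them is non-zero. As each $P_Ix$ is $x$ or $0$, induction on rank gives $|e_\gamma(x)|\le\max_\delta|x(\delta)|$ for all $\gamma$. Conversely, $e_\gamma(x)=x(\gamma)$ for $\gamma\in\Delta_q$.

(2) Let $\gamma$ have weight $j$, and let $0\le t\le q$. If $t<p_0$ then $e_\gamma(P_tx)=0$. Otherwise, let $r$ be the last index with $p_r\le t$. By \eqref{e:an},
\[
e_\gamma(P_tx)=e_{\xi_r}(x)+m_j^{-1}b_{r+1}(P_{(p_r,t]}x),
\]
the last term being absent if $\xi_r=\gamma$. Here $\xi_r\in\Gamma_q$ has weight $j$. Since every $P_Ix$ is a difference of two vectors $P_tx$, we obtain \eqref{e:BD}.
\end{proof}

We define $\X_k$ to be the completion of $E$. The maps $S$, $P_I$ and $b\in B$ extend to it, and $W$ still gives the norm. By Lemma \ref{l:BD}(1), the spaces $P_{\{q\}}E$ form an FDD, and the coordinate vectors, listed by increasing rank, form a Schauder basis.

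Define $J_q\colon E_q\to E_q$ by $(J_qx)(\gamma)=e_\gamma(x)$ for $\gamma\in\Gamma_q$. The difference $e_\gamma(x)-x(\gamma)$ depends only on ranks below that of $\gamma$. So $J_q$ is bijective, and $P_pJ_qx=0$ if and only if $P_px=0$. Taking the supremum over $j$ in \eqref{e:BD}, and using $m_j\ge4$, we get
\begin{equation}\label{e:Linf}
\|J_qx\|_\infty\le\|x\|\le4\|J_qx\|_\infty\qquad(x\in E_q),
\end{equation}
where $\|y\|_\infty=\max_\gamma|y(\gamma)|$. Hence $\X_k$ is an $\mathscr L_\infty$ space.

\section{Rapidly Increasing Sequences and the Operator $S$}

For a block sequence $(x_i)$ and a finite interval $F$ of indices, write $x_F=\sum_{i\in F}x_i$. The next lemma will be applied three times.

\begin{lem}\label{l:avg}
Let $\ve\ge m_j^{-2}$, and let $x$ be the sum of a block sequence $x_1,\dots,x_{n_j}$ in the unit ball. Suppose that each interval $F\subseteq[1,n_j]$ satisfies at least one of the following:
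\begin{enumerate}
\item[(a)] $\|x_F\|_h\le2+\ve|F|$ for all $h\ge j$;
\item[(b)] $\|x_F\|\le\frac12m_h\|x_F\|_h$ for some $h<j$.
\end{enumerate}
Then $\|x\|\le2\ve n_j$, and $\|x\|_h\le2\ve n_j/m_h$ for $h<j$.
\end{lem}

\begin{proof}
We first observe that if $A,\theta\ge0$ and $\|x_F\|\le A+\theta|F|$ for all intervals $F$, then
\begin{equation}\label{e:split}
\|x_F\|_h\le n_h(A+2)+\theta|F|/m_h\qquad\text{for all $F$ and $h$.}
\end{equation}
Indeed, take an interval $I$ and an element $\gamma$ of weight $h$, with analysis of ranks $p_0<\dots<p_n$. The sets $F_r=\{i\in F:\ran x_i\subseteq I\cap(p_{r-1},p_r)\}$ are disjoint intervals. For any other $i\in F$ with $e_\gamma(P_Ix_i)\neq0$, the range of $x_i$ contains some $p_r$ or an endpoint of $I$. There are at most $n_h+3\le2n_h$ such indices. So \eqref{e:low} gives $|e_\gamma(P_Ix_F)|\le2n_h+m_h^{-1}\sum_{r=1}^n\|x_{F_r}\|$, and \eqref{e:split} follows.

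We now show by induction on $d\ge0$ that
\begin{equation}\label{e:ind}
\|x_F\|\le2m_j^d+\theta_d|F|\quad\text{for all }F,\qquad\text{where }\theta_d=\max(\ve,2^{-d}).
\end{equation}
For $d=0$ this is the triangle inequality. Assume it for $d$. If $F$ satisfies (b), then \eqref{e:split} and $m_hn_h\le m_j$ give
\[
\|x_F\|\le m_hn_h(m_j^d+1)+\tfrac12\theta_d|F|\le2m_j^{d+1}+\theta_{d+1}|F| .
\]
If $F$ fails (b), then $\|x_F\|>\|x_F\|_h$ for all $h<j$, and so $\|x_F\|\le2+\ve|F|$ by (a). This completes the induction.

Take $d=m_j$ in \eqref{e:ind}. Then $\theta_d=\ve$, since $2^{-m_j}\le m_j^{-2}$, and the constant term is $A=2n_j/m_j^3\le2\ve n_j/m_j$. Thus $\|x\|\le2\ve n_j$. For $h<j$ we have
\[
n_h(A+2)\le2An_h\le4\ve n_j/n_h\le\ve n_j/m_h,
\]
and the second assertion follows from \eqref{e:split}.
\end{proof}

\begin{defn}
A block sequence $(x_i)$ in the unit ball is a \emph{rapidly increasing sequence} (RIS) if, for each $h$, the inequality $\|x_i\|_h\le1/m_h$ fails for at most one $i$. A bounded sequence $(x_i)$ in $E$ is \emph{tame} if, for each $q$, we have $P_qx_i=0$ for all large $i$, and
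\[
\sup_h\,\limsup_i\,m_h\|x_i\|_h<\infty .
\]
\end{defn}

Tameness is preserved by sums, subsequences and multiplication by bounded scalar sequences. A tame sequence of non-zero vectors has a subsequence which is a constant multiple of an RIS. To see this, scale it so that the norms and the displayed supremum are less than $1$. Then choose a block subsequence in which $\|x_{i+1}\|_h\le1/m_h$ for all $h\le\max\ran x_i$. For a given $h$, only the first term with $\max\ran x_i\ge h$ can be exceptional.

\begin{lem}\label{l:exact}
Let $x_1,\dots,x_{n_j}$ be an RIS and let $z=m_jn_j^{-1}\sum_ix_i$. Then
\[
\|z\|\le2,\qquad\|z\|_\infty\le1/m_j,\qquad\|z\|_h\le2/\min(m_h,m_j)\quad(h\ne j).
\]
Consequently, every tame sequence is weakly null.
\end{lem}

\begin{proof}
We have $\|x_F\|_h\le1+|F|/m_h$ for all $h$. So Lemma \ref{l:avg}(a) holds with $\ve=1/m_j$, which gives the bounds for $\|z\|$ and for $h<j$. For $h>j$ we have $\|z\|_h\le m_j/n_j+m_j/m_h\le2/m_j$. Also $\|z\|_\infty\le m_j/n_j\le1/m_j$. Finally, the average of $n_j$ terms of an RIS has norm at most $2/m_j$, so no functional is bounded below by a positive constant along a subsequence of a tame sequence.
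\end{proof}

\begin{prop}\label{p:test}
Let $T$ be a bounded operator from $\X_k$ to a Banach space. If $Tx_i\to0$ for every tame sequence $(x_i)$, then $\|T-TP_q\|\to0$. In particular, $T$ is compact.
\end{prop}

\begin{proof}
Otherwise there is a block sequence $(x_i)$ in the unit ball with $\inf_i\|Tx_i\|>0$. Given $i$ and $N$, put $q=\max\ran x_i$. Define $x_i^N\in E_q$ by requiring $J_qx_i^N$ to equal $J_qx_i$ on the elements of weight at most $N$, and to vanish elsewhere. Both $x_i^N$ and $x_i-x_i^N$ have range inside $\ran x_i$, and norm at most $4$ by \eqref{e:Linf}. By \eqref{e:BD},
\[
\|x_i^N\|_h\le8/m_h\quad(h>N),\qquad\|x_i-x_i^N\|_h\le8/m_h\quad(h\le N).
\]
The first estimate shows that $(x_i^N)_i$ is tame for each $N$. We may therefore choose $i_1<i_2<\cdots$ with $\|Tx_{i_N}^N\|<1/N$. The second shows that $(x_{i_N}-x_{i_N}^N)_N$ is tame. Hence $Tx_{i_N}\to0$, a contradiction.
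\end{proof}

\begin{cor}
The dual of $\X_k$ is isomorphic to $\ell_1$.
\end{cor}

\begin{proof}
Consider the functionals $x\mapsto e_\gamma(x)_l$, where $\gamma\in\Gamma$ and $l<\min(k,\rank\gamma)$. Since $J_q$ is bijective, those with $\gamma\in\Gamma_q$ span $P_q^*\X_k^*$, and by \eqref{e:Linf} they are $4$-equivalent to the unit vector basis of an $\ell_1$ space. Tame sequences are weakly null, so Proposition \ref{p:test} applies to every functional and shows that $\bigcup_qP_q^*\X_k^*$ is dense.
\end{proof}

For $v\in V_q$, let $u_q(v)\in E$ take the value $v$ at the root $(q,q)$ and vanish elsewhere. Let $\pi_q\in W$ be the evaluation of this root. Then
\[
\pi_q(u_q(v))=v,\qquad Su_q(v)=u_q(sv),\qquad\pi_q(x)\to0\ \text{ for each }x\in\X_k .
\]
By Lemma \ref{l:BD}, $\|u_q(v)\|=|v|$ and $\|u_q(v)\|_h\le2|v|/m_h$ for $h\ne q$. Hence $(u_{q_i}(v^i))_i$ is tame, and so weakly null, whenever $q_i\to\infty$ and the vectors $v^i\in V_{q_i}$ are bounded.

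\begin{proof}[Proof of Theorem \ref{t:C}(i)]
Clearly $\|[a(S)]\|\le\|a(S)\|\le\sum_l|a_l|$. Let $v^q\in V_q$ have coordinates $\operatorname{sign}a_l$ for $l<\min(k,q)$. Then $\pi_q(a(S)u_q(v^q))_0\to\sum_l|a_l|$, while $Ku_q(v^q)\to0$ for every compact $K$. Thus $\|a(S)+K\|\ge\sum_l|a_l|$.
\end{proof}

\section{Operators on the Space $\X_k$}

We come to the only argument that uses the coding. Its hypothesis concerns all coordinates of $b_i(x_i)\in V$, while its conclusion concerns coordinate $0$ alone.

\begin{thm}\label{t:key}
Let $(x_i)$ be tame, and let $b_i\in B$ satisfy $|b_i(x_i)|\to0$. If $T$ is a bounded operator from a subspace containing the $x_i$ into $\X_k$, then $b_i(Tx_i)_0\to0$.
\end{thm}

\begin{proof}
Suppose not. After passing to a subsequence, changing signs, and rescaling $(x_i)$ and $T$, we may assume that $(x_i)$ is an RIS, that $|b_i(x_i)|\le2^{-i}$, and that $b_i(Tx_i)_0\ge2$. Since $(Tx_i)$ is weakly null, we may pass to a further subsequence and find $p_0<p_1<\cdots$ such that, with $y_i=P_{(p_{i-1},p_i)}Tx_i$,
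\[
\ran x_i\subseteq(p_{i-1},p_i),\qquad b_i\in B_{p_i-1},\qquad\|Tx_i-y_i\|\le2^{-i}.
\]
In particular $b_i(y_i)_0\ge1$.

\medskip\noindent\emph{Step 1: a dependent sequence.}
Fix an odd $j$ and let $\xi_0$ be the root $(j,j)$. For $r=1,\dots,n_j$ in turn, put $h_r=\sigma(\xi_{r-1})$, choose $i_r$ with $p_{i_r}\ge h_r$, and let $F_r=(i_r,i_r+n_{h_r}]$. As $h_r$ is even, there is an element $\eta_r$ of weight $h_r$ whose analysis has ranks $p_{i_r}<\dots<p_{i_r+n_{h_r}}$ and maps $(b_i)_{i\in F_r}$. Set
\[
\xi_r=(\rank\eta_r+1,\ \xi_{r-1},\ e_{\eta_r})\in\Gamma,\qquad
z_r=\frac{m_{h_r}}{n_{h_r}}\sum_{i\in F_r}x_i,\qquad
w_r=\frac{m_{h_r}}{n_{h_r}}\sum_{i\in F_r}y_i .
\]
Since $h_r>\rank\xi_{r-1}\ge j$, the intervals $F_r$ are successive, and the ranges of $z_r$ and $w_r$ lie in $(\rank\xi_{r-1},\rank\xi_r)$. By \eqref{e:low},
\begin{equation}\label{e:pair}
e_{\eta_r}(w_r)_0\ge1,\qquad|e_{\eta_r}(z_r)|\le1/n_{h_r}\le1/n_j .
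\end{equation}
Put $z=\sum_rz_r$ and $w=\sum_rw_r$. Then $\|Tz-w\|\le\sum_i2^{-i}\le1$. Applying \eqref{e:low} to $\xi_{n_j}$ gives $\|w\|\ge n_j/m_j$.

\medskip\noindent\emph{Step 2: $\|z\|_h\le4$ for all $h\ge j$.}
As $m_{j+1}=n_j^2$, Lemma \ref{l:exact} gives
\begin{equation}\label{e:small}
\|z_r\|\le2,\qquad\|z\|_\infty\le n_j^{-2},\qquad\|z_r\|_h\le2n_j^{-2}\quad(h>j,\ h\ne h_r).
\end{equation}
The $h_r$ are distinct, so $\|z\|_h\le2+2/n_j\le4$ for $h>j$.

Now let $I$ be an interval, and let $\gamma$ have weight $j$ and analysis $\xi_0',\dots,\xi_n'$. For $t\ge1$ we have $\xi_t'=(p_t',\xi_{t-1}',e_{\eta_t'})$, where $\eta_t'$ has weight $\sigma(\xi_{t-1}')>j$. By \eqref{e:an} and \eqref{e:small},
\[
|e_\gamma(P_Iz)|\le1+m_j^{-1}\sum_{r=1}^{n_j}\sum_{t=1}^nc_{r,t},\qquad
c_{r,t}=\big|e_{\eta_t'}(P_{I\cap(p_{t-1}',p_t')}z_r)\big| .
\]
If $\xi_{t-1}'\ne\xi_{r-1}$, then $\eta_t'$ does not have weight $h_r$, because $\sigma$ is injective. So $c_{r,t}\le2n_j^{-2}$, and these pairs contribute at most $2$ to the double sum.

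If $\xi_{t-1}'=\xi_{r-1}$, then $t=r$, by comparing ages. Since an element determines its predecessors, at most one such $r$ has $\xi_r'\ne\xi_r$. Also, $I$ meets $\ran z_r$ without containing it for at most two values of $r$. These exceptional terms contribute at most $6$. Each remaining term is either $0$ or $|e_{\eta_r}(z_r)|$, so together they contribute at most $1$, by \eqref{e:pair}. Hence $\|z\|_j\le1+9/m_j\le4$.

\medskip\noindent\emph{Step 3: conclusion.}
Any sum of consecutive $z_r$ has the form $P_Iz$. By Step 2, the block sequence $(z_r/2)$ therefore satisfies Lemma \ref{l:avg}(a) with $\ve=m_j^{-2}$. So $\|z\|\le4n_j/m_j^2$, and
\[
n_j/m_j\le\|w\|\le1+4\|T\|\,n_j/m_j^2 .
\]
This is false for large $j$.
\end{proof}

We can now prove Theorem \ref{t:C}(ii). The coefficients of an operator are read from the vectors $u_q(v)$, and the same vectors are used to cancel the evaluation of a tame sequence.

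\begin{thm}\label{t:ops}
For every $T\in\mathcal L(\X_k)$ there is $a\in\ell_1^k$ such that $T-a(S)$ is compact.
\end{thm}

\begin{proof}
The functional $v\mapsto\pi_q(Tu_q(v))_0$ on $V_q$ has norm at most $\|T\|$. It is therefore given by a sequence $a^q\in\ell_1^k$ of norm at most $\|T\|$. Along some infinite set $Q\subseteq\N$, the $a^q$ converge coordinatewise to some $a\in\ell_1^k$. Put $R=T-a(S)$. Since $\pi_q(a(S)u_q(v))_0=\sum_la_lv_l$, we have
\begin{equation}\label{e:diag}
\lim_{q\in Q}\pi_q(Ru_q(v))_0=0\qquad\text{for each }v\in V .
\end{equation}

Let $(x_i)$ be tame. By Proposition \ref{p:test}, it suffices to show that $Rx_i\to0$. Choose $f_i\in W$ with $|f_i(Rx_i)_0|\ge\frac12\|Rx_i\|$, and put $v^i=f_i(x_i)$, so that $|v^i|\le\|x_i\|$. For fixed $i$ and all sufficiently large $q\in Q$, we have $v^i\in V_q$,
\[
\pi_q(x_i)=0,\qquad f_i(u_q(v^i))=0,
\]
and
\[
|\pi_q(Rx_i)_0|+|f_i(Ru_q(v^i))_0|+|\pi_q(Ru_q(v^i))_0|<1/i .
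\]
Indeed, the first of these three terms tends to zero because $\pi_q\to0$ pointwise, the second because $(u_q(v^i))_q$ is weakly null, and the third by \eqref{e:diag}. Fix such a $q=q_i\ge i$, and set
\[
x_i'=x_i-u_{q_i}(v^i),\qquad b_i=\tfrac12(f_i+\pi_{q_i})\in B .
\]
The sequence $(x_i')$ is tame, and $b_i(x_i')=\frac12(v^i-v^i)=0$. By Theorem \ref{t:key}, $b_i(Rx_i')_0\to0$. But $2b_i(Rx_i')_0$ differs from $f_i(Rx_i)_0$ by less than $1/i$. Hence $Rx_i\to0$.
\end{proof}

\section{The HI Property and Strict Singularity of $S$}

It remains to prove Theorem \ref{t:C}(iii), so from now on $k<\infty$.

\begin{lem}\label{l:sub}
Every block subspace $Y$ contains a tame sequence $(y_i)$ for which there are $g_i\in W$ with $g_i=g_iP_{\ran y_i}$ and $g_i(y_i)\to(1,0,\dots,0)$.
\end{lem}

\begin{proof}
We claim that for each $N$ there is a unit vector $y_N\in Y\cap E$ with $\min\ran y_N>N$ and $\|y_N\|_h\le2/m_h$ for all $h\le N$. Suppose that this fails for some $N$, and fix an even $j>N$. Choose unit vectors $x_1,\dots,x_{n_j}\in Y\cap E$, integers $j=p_0<\dots<p_{n_j}$ and maps $f_i\in W_{p_i-1}$ such that $\ran x_i\subseteq(p_{i-1},p_i)$ and $f_i(x_i)_0>\frac12$. By \eqref{e:low}, $\|\sum_ix_i\|>n_j/(2m_j)$. On the other hand, the failure of the claim means that every non-zero $x_F$ satisfies Lemma \ref{l:avg}(b). So $\|\sum_ix_i\|\le2n_j/m_j^2\le n_j/(2m_j)$, a contradiction.

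The claim provides a normalised tame sequence $(y_i)$ in $Y$. Since $S^k=0$, there is a largest $l\ge0$ for which $S^ly_i\not\to0$. Passing to a subsequence, choose $\delta>0$ and $f_i\in W$ with $|f_i(S^ly_i)_0|\ge\delta$. Put $g_i=s^lf_iP_{\ran y_i}\in W$. Then $|g_i(y_i)_0|\ge\delta$, while $s(g_i(y_i))=f_i(S^{l+1}y_i)\to0$. It remains only to divide $y_i$ by $g_i(y_i)_0$.
\end{proof}

\begin{prop}
The space $\X_k$ is HI, and $S$ is strictly singular.
\end{prop}

\begin{proof}
Suppose that block subspaces $Y$ and $Z$ satisfy \eqref{e:HI}. Then $T(y+z)=y$ defines a bounded operator on $Y\oplus Z$. Apply Lemma \ref{l:sub} to obtain $(y_i,g_i)$ for $Y$ and $(z_i,g_i')$ for $Z$. Passing to subsequences, we may suppose that $\ran y_i$ and $\ran z_i$ are disjoint for each $i$. Put $x_i=y_i-z_i$ and $b_i=\frac12(g_i+g_i')$. Then $(x_i)$ is tame, and
\[
b_i(x_i)=\tfrac12\big(g_i(y_i)-g_i'(z_i)\big)\to0,\qquad b_i(Tx_i)_0=\tfrac12g_i(y_i)_0\to\tfrac12 .
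\]
This contradicts Theorem \ref{t:key}, so $\X_k$ is HI.

The kernel $Z$ of $S$ is infinite-dimensional, since it contains $u_q((1,0,\dots,0))$ for every $q$. If $\|Sy\|\ge c\|y\|$ on an infinite-dimensional subspace $Y$, with $c>0$, then
\[
\|y+z\|\ge\|S(y+z)\|=\|Sy\|\ge c\|y\|\qquad(y\in Y,\ z\in Z),
\]
which is impossible in an HI space.
\end{proof}

This completes the proof of Theorem \ref{t:C}, and with it the proofs of Theorems \ref{t:A} and \ref{t:B}.

\end{document}
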